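# Sharp bounds on the static friction of a rod in sand

Claude

*Autonomous unpublished manuscript*

**Abstract.** The force needed to pull a rod out of a tube of sand has been reported to grow as $e^{C/C^*}$ with the packing fraction $C$, and later to diverge at a critical packing. We determine what equilibrium and the Mohr–Coulomb inequality imply for this force, with no assumed stress ratio or flow rule. When the wall friction is mobilized downward, the force lies between two Janssen-type laws in the filling height $h$. Their rates $\lambda_-<\lambda_+$ follow from a scalar differential equation, and every rate in $(\lambda_-,\lambda_+]$ is realized by an exact stress field. We obtain exact thresholds above which exponential amplification is possible, and above which it is unavoidable. The largest possible force obeys the exponential density law locally, with a computable $C^*\propto1/h$. The force cannot diverge while the friction angle stays bounded away from $90^\circ$.

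---

The stresses in a granular packing depend on how it was prepared, and there is no agreed equation that selects them. Two requirements are shared by nearly all continuum descriptions: forces balance, and the shear stress on any plane is limited by Coulomb's law. It is therefore useful to know which macroscopic observations follow from these two alone.

Friction on an immersed body is a good test. Horváth, Jánosi and Vella [1] pulled a glass rod from a tube of sand and fitted the force by $F\propto e^{C/C^*}$, with $C^*\approx0.015$. In dense samples $F$ exceeded the weight of the filling. Métayer et al. [2] also found exponential growth for a plate in glass beads. Furuta et al. [3] instead reported a divergence at a critical packing fraction, which they attributed to shear jamming.

The usual theory for such geometries is Janssen's [4]. It takes the stress to be uniform on horizontal slices, with a fixed ratio of horizontal to vertical stress. Reversing the wall friction then gives exponential growth with depth, as observed in pushed columns, where the role of a density-dependent ratio was also noted [5]. The work closest to ours is that of Hsieh and Hong [6], who applied this reversal to a rod in a tube, assuming a uniform isotropic pressure (see also [7]). Classical refinements use active and passive stress ratios [8], arch-shaped slices [9], or inequalities involving an averaged ratio [10]. Each retains a hypothesis on the stress ratio or its profile. Since this hypothesis enters an exponent, its effect on the force is uncontrolled.

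Here we remove that hypothesis and find the exact range of the exponent. The tools are virtual work and the construction of admissible stresses, as in limit analysis [11]. Stress fields that are exponential along a plane Coulomb layer are also classical [12]. To our knowledge, the optimal rates, the matching bounds and the thresholds below are new.

Our system is a rod of radius $a$ on the axis of a tube of radius $b$, with gap $\ell=b-a$. The depth $z$ increases downward, and the bottom is at $z=h$. The sand has bulk weight density $\gamma$, total weight $W$ and friction angle $\varphi<\pi/2$. We fix two coefficients $0<\mu_1,\mu_2<\tan\varphi$, for the rod and the wall, and put $M=\max(\mu_1,\mu_2)$. The traction-free surface is any Lipschitz graph $z=z_s(r)$ with $0\le z_s\le d=M\ell$, so it may be level or slightly cratered. The bottom is rough, although the bounds use no condition there.

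With compression positive, the principal stresses satisfy

$$0\le\sigma_{\max}\le N\sigma_{\min},\qquad N=\frac{1+\sin\varphi}{1-\sin\varphi}.\tag{1}$$

This defines a convex cone. Averaging over rotations about the axis and reflections in planes through it preserves all our conditions and the force. We may therefore take the stress to be axisymmetric, with components $(\sigma_r,t,\sigma_z,\sigma_\theta)$, where $t=-\sigma_{rz}$. Condition (1) implies $|t|\le\sigma_r\tan\varphi$. Equilibrium reads

$$\partial_r(r\sigma_r)-r\,\partial_zt=\sigma_\theta,\qquad r\,\partial_z\sigma_z-\partial_r(rt)=\gamma r .\tag{2}$$

At the onset of sliding,

$$t=\mu_1\sigma_r\ \text{ at }r=a,\qquad F=2\pi a\int t(a,z)\,dz .\tag{3}$$

A *state* is a bounded, piecewise continuous field that satisfies (1), (3), the free-surface condition, and (2) in the weak sense. We extend it by zero above the surface. At the outer wall, $t>0$ means that friction pushes the sand down.

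To define the rates, let $\mathcal A(m)$ be the convex set of pairs $(k,q)$ for which the stress $(1,m,k,q)$ obeys (1). Put

$$H_+=\min_{\mathcal A(m)}\Big[\lambda(k-m^2)-\frac{mq}{r}\Big],\qquad H_-=\max_{\mathcal A(m)}\Big[\lambda(k-m^2)-\frac{mq}{r}\Big].\tag{4}$$

Then $\lambda_\pm$ is the unique value of $\lambda$ for which the problem

$$\frac{dm}{dr}=H_\pm(m,r;\lambda),\qquad m(a)=\mu_1,\qquad m(b)=\mu_2\tag{5}$$

has a solution. We also need the function

$$J_\lambda(h)=\int_0^h(h-z)e^{\lambda z}\,dz=\frac{e^{\lambda h}-1-\lambda h}{\lambda^2}.$$

It grows linearly for $\lambda<0$, quadratically for $\lambda=0$, and exponentially for $\lambda>0$. We write $X\asymp Y$ if $X/Y$ lies between two positive constants independent of $h$.

Our main result is the following. *There are positive constants $c$, $c'$ and $h_0/\ell$, depending only on $b/a,\mu_1,\mu_2,\varphi$, such that for $h\ge h_0$:*

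*(A) Every state with $t\le\mu_2\sigma_r$ on the wall has $F\le c'\gamma\ell J_{\lambda_+}(h)$.*

*(B) Every state with $t\ge\mu_2\sigma_r$ on the wall has $F\ge c\gamma\ell J_{\lambda_-}(h)$. Every state, whatever the wall friction, has $F\ge cW$.*

*(C) For each $\lambda\in(\lambda_-,\lambda_+]$ there are states with $t=\mu_2\sigma_r$ on the wall and $F\asymp\gamma\ell J_\lambda(h)$.*

The constants in (A), (B) and the case $\lambda=\lambda_+$ of (C) are uniform on compact sets of parameters. If $\mu_2$ is the friction coefficient of the wall, (A) applies to every preparation. The first part of (B) then applies when the sand tends to rise along the wall.

We first show that (5) is well posed. The principal values of $(1,m,k,q)$ in the $(r,z)$ plane are

$$x_{1,3}=\tfrac12(1+k)\pm\sqrt{\tfrac14(1-k)^2+m^2}.$$

With $R=(\sin^2\varphi-m^2\cos^2\varphi)^{1/2}$, the set $\mathcal A(m)$ is

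$$k_-\le k\le k_+,\qquad x_1/N\le q\le Nx_3,\qquad k_\pm=\frac{2(1\pm R)}{\cos^2\varphi}-1.\tag{6}$$

For $0<m<\tan\varphi$, the minimum in (4) has $q=Nx_3$ and the maximum has $q=x_1/N$. What remains is a smooth function of $k$, strongly convex in the first case and strongly concave in the second. The optimizers are thus unique and locally Lipschitz in all parameters. By the envelope theorem, $H_\pm$ have locally Lipschitz first derivatives there. They are Lipschitz up to $m=0$.

Three further properties follow from (4):

- $H_\pm$ increase with $\lambda$ at a rate of at least $1/N$, because $k-m^2=x_1x_3\ge1/N$.
- They increase strictly with $r$ when $m>0$.
- At $m=0$ they have the sign of $\lambda$.

Extend $H_\pm$ as constants in $m$ outside $[0,M]$, and integrate from $m(a)=\mu_1$. The end value $m(b)$ increases continuously and strictly from $-\infty$ to $\infty$ with $\lambda$. Exactly one $\lambda$ therefore gives $m(b)=\mu_2$.

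This solution stays positive. For $\lambda>0$ it cannot reach zero, and for $\lambda\le0$ it could not return from zero. It also stays at or below $M$. Otherwise it would cross some level above $M$ upward and later downward, contradicting the second property. The same arguments apply to any solution of the original problem. Hence (5) has a unique solution, and $0<m\le M$. Since $H_+<H_-$ for $m>0$, we have $\lambda_-<\lambda_+$.

The central step is to choose slices on which Janssen's equation becomes an exact inequality. Take either solution $(\lambda,m)$ of (5), and set

$$\xi=z+\int_a^rm\,dr',\qquad \mathbf n=\nabla\xi=m\,\mathbf e_r+\mathbf e_z .$$

At fixed $r$, let $L(y)$ be the minimum (for $\lambda_+$) or maximum (for $\lambda_-$) of $\lambda k-m(r)q/r$ over $\mathcal A(y)$. Because the cone is convex, $L$ is convex in the first case and concave in the second. Let $p(r)$ be its right derivative at $y=m(r)$. This is bounded, since $M<\tan\varphi$. Define a weight $V(r)$ by

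$$V'/V=2\lambda m-p,\qquad \min V=1 .$$

Now write an arbitrary state at a point of the sand as $\sigma=\sigma_r(1,y,k,q)$. Equilibrium gives

$$\operatorname{div}(V\sigma\mathbf n)=\gamma V+V'(m\sigma_r-t)+V\,(m'\sigma_r+m\sigma_\theta/r).$$

We insert $m'=L(m)-\lambda m^2$ and $\mathbf n\cdot\sigma\mathbf n=\sigma_r(k-2my+m^2)$, and obtain

$$\operatorname{div}(V\sigma\mathbf n)-\gamma V-\lambda V\,\mathbf n\cdot\sigma\mathbf n
=V\sigma_r\Big[L(m)+p\,(y-m)-\Big(\lambda k-\frac{mq}{r}\Big)\Big].\tag{7}$$

For $\lambda_+$ the bracket is nonpositive, because $\lambda k-mq/r\ge L(y)\ge L(m)+p(y-m)$. For $\lambda_-$ both inequalities are reversed.

Define the weighted load on the slice $\xi=\zeta$, and the weighted area, by

$$Q_\pm(\zeta)=2\pi\int_a^bV\,(\mathbf n\cdot\sigma\mathbf n)\big|_{\xi=\zeta}\,r\,dr,\qquad A_\pm=2\pi\int_a^bVr\,dr .$$

Integrate (7) between two slices. The radial flux $V(m\sigma_r-t)$ vanishes on the rod. On the wall it is nonnegative in case (A) and nonpositive in case (B). The slice $\xi=\zeta$ lies between the depths $\zeta-d$ and $\zeta$. In the two cases we therefore get

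$$Q_+'\le\lambda_+Q_++\gamma A_+\quad(0<\zeta<h),\qquad Q_-'\ge\lambda_-Q_-+\gamma A_-\quad(2d<\zeta<h).$$

Since $Q_+(0)=0$ and $Q_-\ge0$, it follows that

$$Q_+(\zeta)\le\gamma A_+J'_{\lambda_+}(\zeta),\qquad Q_-(\zeta)\ge\gamma A_-J'_{\lambda_-}(\zeta-2d).\tag{8}$$

Next we convert these loads into the force on the rod. For $\chi=(b-r)/\ell$ we have $\operatorname{div}(\chi\sigma\mathbf e_z)=\gamma\chi+t/\ell$. Integrate this over the sand in $\xi<h$. The flux through the rod is $F$, and there is none through the wall. By (1), both $|t|$ and $|\mathbf e_z\cdot\sigma\mathbf n|$ are at most $N\,\mathbf n\cdot\sigma\mathbf n$. Thus (8) gives, at every height,

$$F\le W+N\gamma A_+\big[J_{\lambda_+}(h)/\ell+J'_{\lambda_+}(h)\big].\tag{9}$$

The representation $J_\lambda(h)=h^2\int_0^1(1-u)e^{\lambda hu}du$ shows that

$$J_\lambda'/J_\lambda\le|\lambda|+2/h .\tag{10}$$

Also, $J_\lambda(h)/h$ increases with $h$. So for $h\ge\ell$ each term of (9) is bounded by a multiple of $\gamma\ell J_{\lambda_+}(h)$. This proves (A).

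For the lower bound we must show that arching cannot screen the rod from the load. Put

$$\beta=\frac1{2\tan\varphi},\qquad B=2\tan\varphi+2\beta N,\qquad \rho=(a/r)^{2N+2},\qquad \mathbf w=\rho\,(\mathbf e_r-\beta\mathbf e_z).$$

Since $\sigma_r+\beta t\ge\sigma_r/2$ and $\sigma_\theta\le N\sigma_r$,

$$\operatorname{div}(\sigma\mathbf w)=-\beta\gamma\rho+\rho'(\sigma_r+\beta t)+\rho\sigma_\theta/r\le-\rho\,(\beta\gamma+\sigma_r/r).$$

Integrate over the sand above the conical surface $z=h-B(r-a)$. The flux through the rod is $-(\beta+1/\mu_1)F$. The flux through the wall is nonnegative. So is the flux through the conical surface, because $B(\sigma_r+\beta t)-t-\beta\sigma_z\ge0$. Hence

$$\Big(\beta+\frac1{\mu_1}\Big)F\ge\Big(\frac ab\Big)^{2N+2}\int_{z_s<z<h-B\ell}\Big(\beta\gamma+\frac{\sigma_r}{b}\Big)\,d^3x .\tag{11}$$

The first term gives $F\ge cW$ for large $h$, with no condition on the wall. In the second term we use $\sigma_r\ge\mathbf n\cdot\sigma\mathbf n/[N(1+M^2)]$ and (8). This bounds $F$ below by a positive multiple of $\gamma\ell J_{\lambda_-}(h-B\ell-2d)$. By (10), a fixed shift of the argument costs only a constant factor. This proves (B).

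We now construct the states in (C). A *mode* of rate $\lambda$ is a continuous, nowhere zero profile $\Sigma(r)$ in the cone (1), such that $e^{\lambda z}\Sigma$ solves (2) with $\gamma=0$ and has $t/\sigma_r=\mu_1,\mu_2$ at $r=a,b$. It is *strict* if it lies in the interior of the cone on all of $[a,b]$. For $\Sigma=S\,(1,m,k,q)$, Eqs. (2) become

$$m'=\lambda(k-m^2)-mq/r,\qquad (rS)'=(q+\lambda rm)S.\tag{12}$$

Thus (5) provides modes $\Sigma_\pm$ of rates $\lambda_\pm$.

There is also an elementary mode. Set $\nu=1+M^2$ and

$$rm_0=a\mu_1+(b\mu_2-a\mu_1)\frac{r^2-a^2}{b^2-a^2},\qquad \lambda_0=\frac{2(b\mu_2-a\mu_1)}{\nu(b^2-a^2)} .$$

Since $rm_0$ is affine in $r^2$ and $r$ is concave in $r^2$, we have $0<m_0\le M$. Choose the surface $z_s=\int_r^bm_0\,dr'$, and below it put

$$G_0=e^{\lambda_0(z-z_s)}\,(1,\;m_0,\;\nu+m_0^2,\;1).\tag{13}$$

This satisfies (12). It is strict, because $q=1$ lies between $x_3$ and $x_1$, and

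$$\frac{4x_1x_3}{(x_1+x_3)^2}=\frac{4\nu}{(1+\nu+m_0^2)^2}\ge\frac1\nu>\cos^2\varphi,$$

which is equivalent to $x_1<Nx_3$.

On the surface, $G_0\nabla(z-z_s)=\nu\mathbf e_z$. So $G_0$ carries a uniform vertical load, the weight of one thin layer of sand. Let $G$ be any weightless solution in the cone that has the same boundary ratios, equals $G_0$ near the surface and vanishes above it. Then

$$\sigma(r,z)=\frac\gamma\nu\int_0^\infty G(r,z-u)\,du,\qquad F=\frac{2\pi a\gamma}{\nu}\int_0^h(h-z)\,t_G(a,z)\,dz\tag{14}$$

give a state and its force. It suffices to find $G$ with $t_G(a,z)\asymp e^{\lambda z}$ at large depth.

For this we need a way to change from one mode to another. Take a mode $\Sigma$ of rate $\lambda$ and a smooth function $f(z)$. Put $g=f'-\lambda f$ and $T=-r^{-1}\int_r^b\Sigma_z\,r'dr'$. Define a field $\Pi[f,\Sigma]$ by

$$\begin{aligned}
\sigma_r&=f\Sigma_r+gT/\mu_1, & t&=f\Sigma_t+gT,\\
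\sigma_z&=f\Sigma_z, & \sigma_\theta&=f\Sigma_\theta+gr\,(\Sigma_z/\mu_1-\Sigma_t)-g'rT .
\end{aligned}\tag{15}$$

Substitution shows that it solves (2) with $\gamma=0$ and keeps both boundary ratios exactly. It is linear in $\Sigma$, and it differs from $f\Sigma$ by $O(|g|+|g'|)$.

Let $\psi(z)$ rise smoothly from 0 to 1 on $d<z<d+\ell$, and take

$$G=G_0+\varepsilon\,\Pi[\psi e^{\lambda_+z},\Sigma_+].\tag{16}$$

In the transition layer $G$ obeys (1) for small $\varepsilon>0$, because $G_0$ is strict. Below that layer it is a sum of two modes. Comparison of (12) with (5) gives $\lambda_-\le\lambda_0\le\lambda_+$, so $t_G\asymp e^{\lambda_+z}$. This proves (C) for $\lambda=\lambda_+$.

For the other rates, note that our analysis of (5) applies equally to $(1-u)H_-+uH_+$ with $0\le u\le1$. Blending the two optimizers in the same proportion gives modes whose rates run continuously from $\lambda_-$ to $\lambda_+$. If we do this with a slightly smaller friction angle, the modes are strict, and their range of rates still contains $\lambda_0$. The rates $\lambda_\pm$ depend continuously on $\varphi$. Hence, given $\lambda\in(\lambda_-,\lambda_+)$, strict modes exist at all rates in the closed interval between $\lambda_0$ and $\lambda$.

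Say that one mode *leads to* another if some weightless solution in the cone, with the prescribed ratios, equals the first above one depth and a positive multiple of the second below a greater depth. By translation and scaling, this relation is transitive. It has two further properties:

- A strict mode $\Sigma$ leads to any strict mode $\widetilde\Sigma$ of the same rate $\bar\lambda$. The segment between them is uniformly strict. For large $j$ we can therefore add $\Pi[\psi_i e^{\bar\lambda z},(\widetilde\Sigma-\Sigma)/j]$ for $i=1,\dots,j$, where $\psi_i(z)=\psi(z-i\ell)$.
- A strict mode leads to, and is reached from, a strict mode of any sufficiently close rate. For this, let $f'/f$ in (15) pass smoothly between the two rates, so that $g/f$ and $g'/f$ are small.

Each rate in the interval thus has a neighborhood in which all strict modes lead to one another. By compactness, the mode (13) leads to a mode of rate $\lambda$. We place the transition below $z=d$ and apply (14). This completes the proof of (C).

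The crater is not needed for the sharpness of (A) if $b\mu_2\ge a\mu_1$, which covers a rod and tube of the same material. Divide the $(r,z)$ stress matrix with $(\sigma_r,t,\sigma_z)=(1,\mu_1,1+2\mu_1^2)$ by its largest eigenvalue. The result is $I-\alpha\,\mathbf e\otimes\mathbf e$, where the unit vector $\mathbf e$ points outward and downward. Below a level surface, replace $G_0/\nu$ by $I-\alpha(a/r)\,\mathbf e\otimes\mathbf e$ under the ray from $(a,0)$ along $\mathbf e$, and by $I$ above that ray. This field is divergence free and strict. It satisfies (3), and has $0\le t\le\mu_1(a/b)\sigma_r\le\mu_2\sigma_r$ on the wall. Since now $\lambda_+\ge\lambda_0\ge0$, Eqs. (14) and (16) again give $F\asymp\gamma\ell J_{\lambda_+}(h)$, with Coulomb's law obeyed on the wall.

The thresholds for amplification can be written down explicitly. At $\lambda=0$, Eq. (5) reduces to $m'=-mq_\pm/r$. Here $q_\pm=(1\pm R)/(1\mp\sin\varphi)$ are the extreme values of $q$ in (6). Since $m(b)$ increases with $\lambda$,

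$$\operatorname{sign}\lambda_\pm=\operatorname{sign}\left[\ln\frac ba-(1\mp\sin\varphi)\int_{\mu_2}^{\mu_1}\frac{dm}{m\big(1\pm\sqrt{\sin^2\varphi-m^2\cos^2\varphi}\,\big)}\right].\tag{17}$$

Exponential growth with height is *possible* exactly when $\lambda_+>0$. If $\lambda_+<0$, all states obeying the wall law have $F\asymp W$. For fully mobilized downward wall friction, exponential growth is *unavoidable* when $\lambda_->0$, and avoidable when $\lambda_-<0$. In particular it is unavoidable whenever $\mu_1\le\mu_2$.

For weak friction the two thresholds become $\mu_2/\mu_1=(a/b)^{N}$ and $\mu_2/\mu_1=(a/b)^{1/N}$. The uniform-pressure equation of Ref. [6] has the single threshold $\mu_2/\mu_1=a/b$. The difference comes from the hoop stress, which that equation sets equal to $\sigma_r$.

The rates themselves are simple when $\mu_1=\mu_2=\mu\to0$. The set (6) tends to a hexagon. With $K=N^{\pm1}$, the limiting equation is $m'=\lambda-Km/r$ where $m$ decreases, and $m'=\lambda/K-m/r$ where it increases. Matching the two solutions at the minimum $r=r_0$ gives, to first order in $\mu$,

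$$\lambda_\pm=\frac{2\mu Kb}{b^2+r_0^2},\qquad \frac{2a}{K+1}\Big[K+\Big(\frac{r_0}{a}\Big)^{K+1}\Big]=b+\frac{r_0^2}{b},\qquad a<r_0<b.\tag{18}$$

For the dimensions of Ref. [1] ($a=5$ mm, $b=25.75$ mm, $h=244$ mm) and an assumed $\varphi=30^\circ$, this gives $\lambda_-h\approx4.8\mu$ and $\lambda_+h\approx51\mu$. An isotropic pressure gives $16\mu$.

We can now address the dependence on density. The friction angle of sand increases on compaction [13]. We take $\varphi(C)$ to be smooth with $d\varphi/dC>0$, take $\gamma\propto C$, and keep $h,\mu_1,\mu_2$ fixed. Let $F_{\max}(C)$ be the supremum of $F$ over states with $|t|\le\mu_2\sigma_r$ on the wall. On any compact density range with $\lambda_+>0$, statements (A) and (C) give

$$\ln\frac{F_{\max}(C)}{\gamma\ell^3}=\lambda_+(C)\,h+O(1).\tag{19}$$

Differentiating (5), with $\omega(r)=\exp\int_r^b\partial_mH_+\,dr'$, we find

$$\frac{d\lambda_+}{d\varphi}=-\frac{\int_a^b\omega\,\partial_\varphi H_+\,dr}{\int_a^b\omega\,(k-m^2)\,dr}>0 .\tag{20}$$

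The sign follows because the optimal $k$ remains allowed when $\varphi$ grows, so that $\partial_\varphi H_+\le-(mx_3/r)\,dN/d\varphi<0$. The derivative (20) is locally Lipschitz, by the regularity of $H_+$. Expanding (19) about any $C_0$ therefore gives

$$\ln\frac{F_{\max}(C)}{F_{\max}(C_0)}=\frac{C-C_0}{C^*}+O\Big(1+\frac h\ell(C-C_0)^2\Big),\qquad \frac1{C^*}=h\,\frac{d\lambda_+}{d\varphi}\frac{d\varphi}{dC}\bigg|_{C_0}.\tag{21}$$

For the largest possible force, this is the law of Ref. [1] with its constant determined. It holds within a bounded factor on a window of width $O(\sqrt{\ell/h})$, across which $\ln F_{\max}$ changes by an amount of order $\sqrt{h/\ell}$. No material property has to vary exponentially.

A measured force need not reach $F_{\max}$, but it is constrained too. Compare two packings $C_1<C_2$ of the same height, and define their empirical scale by $F(C_2)/F(C_1)=e^{(C_2-C_1)/C^*}$. Suppose the loose one settles, so that $t\le0$ on the wall. Vertical balance and (B) then give $cW\le F(C_1)\le W$. Suppose the dense one dilates enough to make $t=\mu_2\sigma_r$ along the wall, and that $\lambda_-(C_2)>0$. Then (A) and (B) yield

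$$\lambda_-(C_2)\,h-O(1)\;\le\;\frac{C_2-C_1}{C^*}+\ln\frac h\ell\;\le\;\lambda_+(C_2)\,h+O(1).\tag{22}$$

Under these wall conditions $C^*\asymp1/h$, whatever the constitutive law. It is then a property of the apparatus as well as of the sand. The upper inequality holds with no assumption on the direction of the wall friction.

Equation (9) also bears on the divergence reported in Ref. [3]. Its proof is unchanged for an inhomogeneous packing, provided $\varphi$ and $\gamma$ are upper bounds for the local values. It thus allows for a strengthened zone around the rod. In a given container, $F$ stays bounded over any density range on which the friction angle stays bounded away from $90^\circ$. A true divergence would require an unbounded ratio of principal stresses, or a failure of the cohesionless continuum description. A steep but finite rise requires neither, as (21) shows.

These results have limits. Statics does not select a rate within $[\lambda_-,\lambda_+]$, and (C) shows that no argument from (1)–(3) and the wall condition can do so. Mobilization along the whole wall is a hypothesis in the lower bound of (22), and elastic compression may prevent it in a very tall column. The prefactors are not optimized, and the experiment of Ref. [1] had only $h/\ell\approx12$, so we do not claim to derive the value $0.015$. Repeating that measurement at several filling heights would test (22).

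Finally, the proof gives a definite meaning to the arches invoked in Ref. [1]. The slices $\xi=\text{const}$ rise from the rod to the wall, and are tangent to the traction $\Sigma_\pm\mathbf e_r$ of the extremal modes. They resemble the oblique force chains seen in photoelastic pull-out experiments [14]. Each arch passes its load to the one beneath, and $\lambda_-$ and $\lambda_+$ are the least and greatest rates at which that load can be amplified.
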